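\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cop}{\mathsf{C}}
\newcommand{\Cinf}{\mathsf{C}_{\mathrm{inf}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Capacity-Distortion-Cost Theorem
for Joint Sensing and Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends a message over a state-dependent memoryless channel and
estimates the states from generalized feedback. Ahmadipour, Kobayashi, Wigger,
and Caire showed that the best rate under a distortion budget and a cost budget
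is the maximum of $I(X;Y\mid S)$ over the input distributions that meet both
budgets. We give a short, self-contained proof of their theorem. The budgets are
kept out of the coding arguments, which track only the average input
distribution of a code. The converse then rests on one application of Jensen's
inequality, and achievability on Markov's inequality, the weak law of large
numbers, and one variance. Fano's inequality, chain rules, typicality,
expurgation, and the concavity and continuity of the tradeoff function are not
needed. Encoders that adapt to the feedback, the point of minimum distortion,
and imperfect state information at the receiver are all covered by the same
argument.
\end{abstract}

\section{Introduction}

A radio that listens to the echoes of its own signal can learn about its
surroundings while it delivers data. The signal that probes the surroundings
best need not be the one that carries the most data, and so one asks how much
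rate a given sensing accuracy costs. Kobayashi, Caire, and Kramer \cite{KCK}
posed this question for a memoryless channel whose state is the quantity to be
sensed and whose feedback signal is the echo. The answer for one receiver is the
capacity-distortion-cost theorem of Ahmadipour, Kobayashi, Wigger, and Caire
\cite[Theorem~1]{AKWC}. Later work has considered general state and channel laws
\cite{Chen}, finite blocklengths \cite{Nikbakht}, and excess-distortion criteria
with adaptive encoders \cite{Sturma}.

The proof in \cite{AKWC} first turns the distortion into a second input cost, as
Zhang, Vedantam, and Mitra \cite{ZVM} had done for estimation at the receiver. It
then follows the classical treatment of input costs
\cite[Section~3.3]{EGK}. The shortest proof that we know how to assemble from the
literature has the same plan. It adapts a textbook proof of the capacity-cost
theorem, such as \cite[Section~3.3]{EGK} or \cite[Chapter~17]{PW}, to two costs
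and to feedback, and it bounds the decoding error by the elementary argument of
Lomnitz and Feder \cite{LF}. Both proofs spend much of their effort on the
tradeoff as a function of the budgets. Its concavity merges $n$ per-letter bounds
into one, and its continuity removes the slack with which the codewords were
drawn.

Here we attach to each code one distribution $\Pb$, its input law averaged over
time, and never vary the budgets. The cost and the best distortion of a code are
linear in $\Pb$. For the converse, we compare the channel with a useless one whose
output law is induced by $\Pb$. The resulting bound is single-letter from the
outset, so there is nothing to merge. For achievability, we note that the $\Pb$ of
a random codebook is close to the distribution from which the codebook was drawn.
No codeword has to be tested, replaced, or discarded, and no slack is introduced.
Table~\ref{tab:compare} lists the steps saved.

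\begin{table}[t]
\caption{Ingredients used once the distortion has been turned into a cost}
\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.3cm}|p{4.2cm}|p{4.2cm}|p{3.6cm}|}
\hline
Step & Proof in \cite{AKWC} & Textbook route with \cite{LF} & This paper\\
\hline
Rate bound for a given code
& Fano's inequality, chain rule, concavity of the tradeoff
& Fano's inequality, chain rule, concavity of the tradeoff
& Jensen's inequality for the logarithm\\
\hline
Limit in the converse
& Monotonicity and, implicitly, continuity of the tradeoff
& Monotonicity and continuity of the tradeoff
& A convergent subsequence of input laws\\
\hline
Decoding error
& Joint typicality, packing lemma, law of large numbers
& Markov's inequality, law of large numbers
& Markov's inequality, law of large numbers\\
\hline
Meeting the budgets
& Averages over typical sequences, slack in the distortion budget
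& Restriction to admissible codewords, slack in the budgets, continuity of the
tradeoff
& The variance of a binomial\\
\hline
\end{tabular}
\end{table}

The saving comes from this arrangement; the individual tools are known. The
optimal estimator is that of \cite{KCK,AKWC}. Our bound on the decoding error is
taken from \cite{LF} and goes back to Shannon \cite{Shannon}. Comparison with a
useless channel is the idea of the meta-converse \cite{PPV}, which is used with
feedback in \cite{WSA}, for example. The Jensen step is an instance of the Gibbs
(Donsker--Varadhan) inequality, a familiar route to Fano-type bounds. Without
feedback, $\Pb$ is the first-order empirical distribution studied by Shamai and
Verd\'u \cite{SV}. Subsequences of input laws appear in the converses of
\cite{HWS,Sturma}, and choosing one codebook for several criteria at once is the
selection lemma of \cite{BB}. No result of these works is assumed below.

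\subsection{Contributions}
\begin{enumerate}
\item We prove \cite[Theorem~1]{AKWC}, restated as Theorem~\ref{th:main}, from
elementary probability. This includes the optimality of the symbolwise estimator
for adaptive encoders (Lemma~\ref{lem:est}).
\item The proof needs no separate treatment of the minimum distortion
$\D_{\min}(\B)$. When this value is positive, the reduced budget
$\D/(1+\epsilon)$ used in \cite{AKWC} is infeasible at $\D=\D_{\min}(\B)$.
\item The extension to imperfect state information, which has its own proof in
\cite{AKWC}, requires no further argument (Remark~\ref{rem:csi}).
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:single} contains the model, the theorem, and an example, and
Section~\ref{sec:conclusion} a summary. The proofs are in
Appendices~\ref{app:est} and~\ref{app:main}.

\subsection{Notation}
Alphabets are finite and written in calligraphic type, and $x^n$ stands for
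$(x_1,\ldots,x_n)$. For a probability mass function (pmf) $P$ and a function $f$
on $\mathcal X$, we put $\ip{P}{f}:=\sum_x P(x)f(x)$. The Euclidean norm is
$\|\cdot\|$, and $\log$ means $\log_2$. Terms of probability zero are omitted from
expectations.

\section{A Single Receiver}\label{sec:single}

\subsection{System Model}

The model is that of \cite[Section~II-A]{AKWC}. In each channel use, the
transmitter chooses an input $X$ and a fresh state $S\sim P_S$ is drawn. The law
$P_{YZ|XS}$ then produces an output $Y$ and a feedback symbol $Z$. The transmitter
sees $Z$, and the receiver sees
\[
V:=(S,Y).
\]
Let $K(s,v,z|x)$ be the pmf of $(S,V,Z)$ when the input is $x$. We use the same
letter for its marginals and conditionals, such as $K(v|x)$, $K(z|x,v)$, and
$K(s|x,z)$. A conditional given an event of probability zero is an arbitrary fixed
pmf.

A code of length $n$ with $M$ messages has three parts:
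\begin{enumerate}
\item encoders, which form $X_i=\phi_i(W,Z^{i-1})$ from a message $W$ uniform on
$\{1,\ldots,M\}$;
\item a decoder, which forms $\hat W=g(V^n)\in\{1,\ldots,M\}$;
\item an estimator, which forms $\hat S^n=h(X^n,Z^n)\in\hat{\mathcal S}^n$.
\end{enumerate}
The states and the channel are memoryless. That is, given the message and the
entire past, $(S_i,V_i,Z_i)$ has pmf $K(\cdot|X_i)$. The joint law is therefore
\begin{equation}\label{eq:law}
p(w,s^n,v^n,z^n)=\frac1M\prod_{i=1}^n K(s_i,v_i,z_i|x_i),
\qquad x_i=\phi_i(w,z^{i-1}).
\end{equation}
Given a distortion function $d\colon\mathcal S\times\hat{\mathcal S}\to[0,\infty)$
and a cost function $b\colon\mathcal X\to[0,\infty)$, a code is judged by
\[
P_e:=\Pr[\hat W\neq W],\qquad
\Delta:=\frac1n\sum_{i=1}^n\E[d(S_i,\hat S_i)],\qquad
\Gamma:=\frac1n\sum_{i=1}^n\E[b(X_i)].
\]

\begin{definition}
A triple $(\R,\D,\B)$ with $\R\geq0$ is \emph{achievable} if there are codes, one
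for each length $n$, with $M\geq2^{n\R}$ and
\begin{equation}\label{eq:ach}
\lim_{n\to\infty}P_e=0,\qquad
\limsup_{n\to\infty}\Delta\leq\D,\qquad
\limsup_{n\to\infty}\Gamma\leq\B.
\end{equation}
The \emph{capacity-distortion-cost tradeoff} $\Cop(\D,\B)$ is the supremum of
these rates $\R$.\footnote{This is the usual reading of the ``largest rate'' in
\cite{AKWC}, whose achievability proof also concerns rates strictly below the
limit.}
\end{definition}

The \emph{average input pmf} of a code is
\[
\Pb(x):=\frac1n\sum_{i=1}^n\Pr[X_i=x].
\]
Because $(S_i,V_i,Z_i)$ has pmf $K(\cdot|X_i)$ given $X_i$, every function $f$
satisfies
\begin{equation}\label{eq:avg}
\frac1n\sum_{i=1}^n\E[f(X_i,S_i,V_i,Z_i)]
=\sum_{x,s,v,z}\Pb(x)K(s,v,z|x)f(x,s,v,z).
\end{equation}
In particular, $\Gamma=\ip{\Pb}{b}$. The best distortion has the same form. As in
\cite{AKWC}, choose
\[
\hat s^*(x,z)\in\operatorname*{arg\,min}_{s'\in\hat{\mathcal S}}
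\sum_s K(s|x,z)\,d(s,s'),
\qquad\text{and put}\qquad
c(x):=\sum_{s,z}K(s,z|x)\,d\big(s,\hat s^*(x,z)\big).
\]

\begin{lemma}\label{lem:est}
Every code satisfies $\Delta\geq\ip{\Pb}{c}$. Equality holds if
$\hat S_i=\hat s^*(X_i,Z_i)$ for all $i$.
\end{lemma}
\begin{IEEEproof}
Given in Appendix~\ref{app:est}.
\end{IEEEproof}

\subsection{Capacity-Distortion-Cost Tradeoff}

For a pmf $P$ on $\mathcal X$, let
\begin{equation}\label{eq:I}
Q_P(v):=\sum_xP(x)K(v|x),\qquad
I(P):=\sum_{x,v}P(x)K(v|x)\log\frac{K(v|x)}{Q_P(v)}.
\end{equation}
For $v=(s,y)$ the factor $P_S(s)$ cancels in the ratio, so $I(P)=I(X;Y\mid S)$
under $P\,P_S\,P_{Y|XS}$. The function $I$ is continuous, being
$-\sum_vQ_P(v)\log Q_P(v)$ plus a linear function of $P$.

The input pmfs that meet both budgets form the compact set
\[
\Pc(\D,\B):=\{P:\ \ip{P}{c}\leq\D,\ \ip{P}{b}\leq\B\}.
\]
It is nonempty exactly when $\D$ is at least
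$\D_{\min}(\B):=\min\{\ip{P}{c}:\ip{P}{b}\leq\B\}$, where
$\min\emptyset=\infty$.

\begin{definition}
For $\B\geq0$ and $\D\geq\D_{\min}(\B)$, let
$\Cinf(\D,\B):=\max_{P\in\Pc(\D,\B)}I(P)$.
\end{definition}

\begin{theorem}[Ahmadipour, Kobayashi, Wigger, and Caire]\label{th:main}
For all $\B\geq0$ and $\D\geq\D_{\min}(\B)$,
\[
\Cop(\D,\B)=\Cinf(\D,\B).
\]
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:main}.
\end{IEEEproof}

Both halves of the proof compare the number of messages with the likelihood ratio
\begin{equation}\label{eq:L}
L_P:=\prod_{i=1}^n\frac{K(V_i|X_i)}{Q_P(V_i)}.
\end{equation}
For any code, it is unlikely that decoding succeeds while $L_{\Pb}$ is far below
$M$; see \eqref{eq:two}. For a random code drawn from $P$, it is unlikely that
decoding fails while $L_P$ is far above $M$; see \eqref{eq:markov}.

\begin{remark}\label{rem:csi}
The appendices never use the form $V=(S,Y)$, and they apply to any kernel $K$.
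Suppose that the receiver sees $S_{R,i}$ in place of $S_i$, where the pairs
$(S_i,S_{R,i})$ are independent and identically distributed (i.i.d.). Taking
$V=(S_R,Y)$ turns \eqref{eq:I} into $I(X;Y\mid S_R)$, and Theorem~\ref{th:main}
into the statement of \cite[Remark~1]{AKWC}.
\end{remark}

\subsection{Example}

The following variant of \cite[Example~1]{AKWC} shows that the point of minimum
distortion need not be degenerate. Let $X\in\{-1,0,1\}$, let $S$ be uniform on
$\{0,1\}$, and let $Y=SX$. The feedback $Z$ is $Y$, erased independently with
probability $1/2$. Take Hamming distortion and $b\equiv0$.

Then $c(0)=1/2$, $c(\pm1)=1/4$, and $I(P)=H(X)/2$. An input with $P(0)=t$ has
distortion $(1+t)/4$. Its rate is largest when $P(1)=P(-1)$, and is then
$(H_{\mathrm b}(t)+1-t)/2$, where $H_{\mathrm b}$ is the binary entropy. This
expression increases on $[0,1/3]$, so
\[
\Cop(\D,0)=\tfrac12\big(H_{\mathrm b}(4\D-1)+2-4\D\big),
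\qquad \tfrac14\leq\D\leq\tfrac13 .
\]
At $\D=1/4$ the tradeoff equals half a bit, although no input pmf meets the
distortion budget with slack.

\section{Conclusion}\label{sec:conclusion}

The average input pmf of a code determines its cost and its best distortion, and
it bounds the rate of reliable communication. Conversely, every pmf $P$ is a limit
of average input pmfs of reliable codes, at any rate below $I(P)$. These facts
have short direct proofs. Together they give the capacity-distortion-cost theorem
without any study of how the tradeoff depends on the budgets.

\appendices

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

Condition on a value $(w,z^n)$ of $(W,Z^n)$ that has positive probability. This
fixes all inputs $x_i$ and all estimates $\hat s_i$. With the inputs fixed, the
$i$th factor of \eqref{eq:law} depends on $(s_i,v_i)$ alone, so $S_i$ has
conditional pmf $K(\cdot|x_i,z_i)$. By the definition of $\hat s^*$, the
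conditional mean of $d(S_i,\hat s_i)$ is at least that of
$d(S_i,\hat s^*(x_i,z_i))$. Averaging over $(w,z^n)$ and $i$, and then using
\eqref{eq:avg}, gives
\[
\Delta\geq\frac1n\sum_{i=1}^n\E\big[d(S_i,\hat s^*(X_i,Z_i))\big]=\ip{\Pb}{c}.
\]
The two sides coincide for the estimator $\hat S_i=\hat s^*(X_i,Z_i)$.
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\subsubsection{Converse}

Take any code, and write $Q=Q_{\Pb}$ and $L=L_{\Pb}$. Almost surely
$\Pb(X_i)K(V_i|X_i)>0$ for all $i$, so $0<L<\infty$. By \eqref{eq:law}, the pmf of
$(W,V^n,Z^n)$ is $\frac1M\prod_iK(v_i|x_i)K(z_i|x_i,v_i)$. On its support,
dividing it by $L$ gives
\[
\mu(w,v^n,z^n):=\frac1M\prod_{i=1}^nQ(v_i)K(z_i|x_i,v_i),
\qquad x_i=\phi_i(w,z^{i-1}).
\]
Define $\mu$ by this formula for all $(w,v^n,z^n)$. Since $x_i$ depends only on
$(w,z^{i-1})$, summing over $z_n,z_{n-1},\ldots,z_1$ in this order leaves
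$\frac1M\prod_iQ(v_i)$. Thus $\mu$ is a pmf under which $W$ is uniform and
independent of $V^n$. Under $\mu$, the decoder is therefore correct with
probability $1/M$.

Let $G:=M$ if $\hat W=W$, and $G:=1$ otherwise. Then
\begin{equation}\label{eq:two}
\E[G/L]\leq\E_\mu[G]\leq M\cdot\frac1M+1=2,
\end{equation}
and hence
\begin{equation}\label{eq:conv}
(1-P_e)\log M-nI(\Pb)
\overset{(a)}{=}\E[\log(G/L)]
\overset{(b)}{\leq}\log\E[G/L]\leq1.
\end{equation}
Here $(a)$ is \eqref{eq:avg} for $f=\log\big(K(v|x)/Q(v)\big)$, and $(b)$ is
Jensen's inequality.

Now take codes that achieve $(\R,\D,\B)$. Along a subsequence of lengths, their
average input pmfs converge to some pmf $P$. Since $\ip{\Pb}{c}\leq\Delta$ by
Lemma~\ref{lem:est} and $\ip{\Pb}{b}=\Gamma$, conditions \eqref{eq:ach} give
$P\in\Pc(\D,\B)$. By \eqref{eq:conv}, $(1-P_e)\R\leq I(\Pb)+1/n$. In the limit,
$\R\leq I(P)\leq\Cinf(\D,\B)$.

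\subsubsection{Achievability}

Let $P\in\Pc(\D,\B)$ attain $\Cinf(\D,\B)$. Let $\R=0$ or $0<\R<I(P)$, and put
$M=\lceil2^{n\R}\rceil$.

\paragraph{Codebook generation}
Fill an $M\times n$ table $T=(x_i(w))$ with i.i.d.\ entries of law $P$.

\paragraph{Encoding}
Send row $W$, whatever the feedback.

\paragraph{Decoding}
Output the first $w$ that maximizes the likelihood $\prod_iK(V_i|x_i(w))$.

\paragraph{Estimation}
Set $\hat S_i=\hat s^*(X_i,Z_i)$.

\paragraph{Analysis}
Write $P_e(T)$ and $\Pb_T$ for the error probability and the average input pmf of
the code with table $T$. Probabilities and expectations now include the draw of
$T$. The pairs $(X_i,V_i)$ are then i.i.d.\ with pmf $P(x)K(v|x)$, and
$0<L_P<\infty$ almost surely.

Given $(W,X^n,V^n)$, each unsent row still has i.i.d.\ entries of law $P$, so its
likelihood has mean $\prod_iQ_P(V_i)$. An error requires the likelihoods of the
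$M-1$ unsent rows to sum to at least $\prod_iK(V_i|X_i)$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr[\hat W\neq W\mid W,X^n,V^n]\leq\min\Big\{1,\frac{M-1}{L_P}\Big\}.
\end{equation}
If $\R=0$, the right side is zero. Otherwise it tends to zero in probability,
because $M-1<2^{n\R}$ while $\frac1n\log L_P\to I(P)>\R$ in probability, by the
weak law of large numbers. As the right side is bounded by one,
$\E[P_e(T)]\to0$.

Next, $\Pb_T(x)$ is the fraction of the $nM$ entries of $T$ that equal $x$. It has
mean $P(x)$ and variance at most $P(x)/(nM)$. Therefore
\[
\E\big[P_e(T)+\|\Pb_T-P\|^2\big]\leq\E[P_e(T)]+\frac1{nM}\longrightarrow0.
\]
For each $n$, fix a table for which $P_e(T)+\|\Pb_T-P\|^2$ is at most its mean.
These deterministic codes have $P_e\to0$ and $\Pb\to P$. By Lemma~\ref{lem:est}
and \eqref{eq:avg},
\[
\Delta=\ip{\Pb}{c}\to\ip{P}{c}\leq\D,\qquad
\Gamma=\ip{\Pb}{b}\to\ip{P}{b}\leq\B.
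\]
So $(\R,\D,\B)$ is achievable, and the supremum over $\R$ gives
$\Cop(\D,\B)\geq\Cinf(\D,\B)$. \hfill$\blacksquare$

\end{document}
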